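\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bPhi}{\boldsymbol{\varPhi}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\by}{\boldsymbol{y}}
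\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\gen}[1]{\langle{#1}\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Stratified partial Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial Hadamard matrix is a matrix of signs with orthogonal rows. The Hadamard conjecture asserts that one with $n$ columns can have $n$ rows whenever $4$ divides $n$. The best previous bound that holds for all such $n$ gives $n-O(n^{3/4})$ rows. We prove that $n-n^{2/3+o(1)}$ rows are always attainable. The conjecture itself remains open. Our matrices are stratified, in the spirit of recent work of Brinkley, Fickus, Jasper and Mixon on equichordal tight fusion frames: each consists of five layers of columns, none of which has orthogonal rows, whose Gram matrices add up to a multiple of the identity. The main layer is built from Gauss sums, Golay pairs and two commuting skew-symmetric matrices. As a consequence, the Plotkin bound for binary codes and the Rao bound for two-level orthogonal arrays of strength two are attained up to the same error.
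\end{abstract}

\section{Introduction}

Let $n$ be a positive integer, and call a matrix with entries in $\{\pm1\}$ a \textit{sign matrix}. Problems in experimental design~\cite{HedayatSS99} and coding theory~\cite{Plotkin60} lead one to ask how many pairwise orthogonal sign vectors of length $n$ there can be. That is, one seeks the largest number $R(n)$ of rows in a sign matrix $\bPhi$ with $n$ columns such that
\begin{equation*}
\bPhi\bPhi^\T=n\bI.
\end{equation*}
Such a $\bPhi$ is a \textit{partial Hadamard matrix}, and it is a \textit{Hadamard matrix} if it is square. Clearly $R(n)\leq n$, and it is well known that $R(n)\leq2$ unless $4$ divides $n$. The \textit{Hadamard conjecture} states that $R(n)=n$ whenever it does. See~\cite{EganKLO26} for a survey, and~\cite{Davis26} for recent work on counting partial Hadamard matrices.

Lower bounds on $R(n)$ that hold for every multiple $n$ of $4$ measure how close we are to this conjecture. Placing two Hadamard matrices side by side, de~Launey and Gordon~\cite{deLauneyG01} obtained $R(n)\geq(\frac12-o(1))n$ under the extended Riemann hypothesis, and Graham and Shparlinski~\cite{GrahamS08} removed that hypothesis. Concatenating two or more matrices that each have orthogonal rows can never give more than $\frac n2$ rows. This barrier was passed very recently in~\cite{Asymptotic26}, where it is shown that
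\begin{equation}
\label{eq.previous}
R(n)\geq n-O(n^{3/4}).
\end{equation}

In this paper, we improve the exponent in~\eqref{eq.previous}. Specifically, we show in Theorem~\ref{thm.main} that for any $\varepsilon>0$ and every sufficiently large multiple $n$ of $4$,
\begin{equation}
\label{eq.main}
R(n)\geq n-n^{2/3+\varepsilon}.
\end{equation}
This is unconditional, but it falls short of the Hadamard conjecture. We follow an idea that Brinkley, Fickus, Jasper and Mixon~\cite{BrinkleyFJM26} use for subspace packings: rather than asking each piece of a construction to be flat, one stacks uneven layers whose defects cancel. They obtain such layers from Gauss sums, and reach every large number of layers by combining stacks of two consecutive sizes. In Section~3, we similarly combine pieces that contribute $q$ and $q+1$ to a Gram matrix, where $q$ is prime. The result is a square sign matrix whose Gram matrix is a multiple of the identity apart from a defect of low rank (Theorem~\ref{thm.layer}), and four thin layers then cancel that defect (Lemma~\ref{lem.completion}). In Section~4, we choose the parameters so that these five layers have exactly $n$ columns in total.

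Several ingredients are borrowed. The use of $\bJ$ and $\bJ-2\bI$ alongside Paley matrices comes from Seberry~\cite{Seberry76}. Section~3.1 is a repackaging of Craigen's signed-group method~\cite{Craigen95}. Blocks of rank one go back to Kharaghani~\cite{Kharaghani85}, and amicable designs are classical~\cite{GeramitaS79}. The construction of~\cite{Asymptotic26} also combines commuting sign matrices with rows of auxiliary Hadamard matrices, and we claim no priority for that general plan. The new step is the commuting pair of Theorem~\ref{thm.skew}. It lets us prescribe the low binary digits of $n$ with only $n^{o(1)}$ copies of $\bJ$ and $\bJ-2\bI$ in each row of blocks. We begin by fixing notation and collecting the known facts that we need.

\section{Preliminaries}

We write $[k]:=\{1,\dotsc,k\}$, and let $\bI$, $\bJ$ and $\bone$ denote an identity matrix, a square all-ones matrix and an all-ones vector. Matrices may be indexed by any finite sets. In a Kronecker product, each factor acts on the coordinate of the index set on which it was defined, regardless of the order in which the factors are written. A \textit{Hadamard order} is the order of some Hadamard matrix. A \textit{skew conference matrix} of order $k$ is a skew-symmetric matrix $\bC$ whose off-diagonal entries are signs and which satisfies $\bC\bC^\T=(k-1)\bI$. The matrices
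\begin{equation*}
\bE_1:=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
\bE_2:=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
\bE_3:=\begin{bmatrix}0&1\\-1&0\end{bmatrix}
\end{equation*}
anticommute pairwise, with $\bE_1^2=\bE_2^2=-\bE_3^2=\bI$.

Two matrices $\bA$ and $\bB$ are \textit{amicable} if $\bA\bB^\T$ is symmetric, and \textit{anti-amicable} if it is skew-symmetric. If one of the pairs $(\bA,\bB)$ and $(\bX,\bY)$ is amicable and the other is anti-amicable, then
\begin{equation}
\label{eq.cross terms}
(\bA\otimes\bX)(\bB\otimes\bY)^\T+(\bB\otimes\bY)(\bA\otimes\bX)^\T=\bzero.
\end{equation}

A \textit{Golay pair} of length $G$ consists of polynomials $a$ and $b$ of degree $G-1$ with all coefficients in $\{\pm1\}$ such that $a(t)a(t^{-1})+b(t)b(t^{-1})=2G$. One exists whenever $G=2^i10^j$ with $i,j\geq0$~\cite{Golay61,Turyn74}. Let $\kappa(n)$ be the least integer such that every $\ell\in[n]$ is a sum of at most $\kappa(n)$ numbers of this form, and set
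\begin{equation*}
d(n):=2^{64\kappa(n)+40}.
\end{equation*}
The following facts are standard, and the appendix contains their proofs.

\begin{lemma}[Folklore]
\label{lem.folklore}
\leavevmode
\begin{enumerate}
\item If $k$ is a power of $2$, there are a skew conference matrix $\bC$ and a symmetric Hadamard matrix $\bK$, both of order $k$, such that $\bC\bK=-\bK\bC$.
\item If $r\equiv3\bmod4$ is prime, there are a skew conference matrix $\bC$ and a symmetric signed permutation matrix $\bS$, both of order $r+1$, such that $\bC\bS=-\bS\bC$.
\item $\kappa(n)=o(\log n)$, and so $d(n)=n^{o(1)}$.
\end{enumerate}
\end{lemma}

In (a) and (b), the products $\bC\bK$ and $\bC\bS$ are symmetric.

\subsection{Primes}

Let $q$ be an odd prime. The Legendre symbol satisfies
\begin{equation}
\label{eq.Gauss}
\sum_{k\in\bbZ_q}\Bigl(\frac kq\Bigr)\Bigl(\frac{k+j}q\Bigr)=-1,\qquad j\in\bbZ_q\setminus\{0\},
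\end{equation}
which is the quadratic case of the Gauss sum identity used in~\cite[Section~4]{BrinkleyFJM26}. From it, Paley~\cite{Paley33} showed that $2(p+1)$ is a Hadamard order for any prime $p\equiv1\bmod4$. We also use Linnik's theorem~\cite{Linnik44}: there is an absolute constant $L_0$ such that each reduced residue class modulo $Q$ contains a prime of size $O(Q^{L_0})$. Lastly, we need primes in most short intervals. The appendix derives the next lemma from published zero-density estimates by Selberg's mean-square method~\cite{Selberg43}.

\begin{lemma}
\label{lem.primes}
For any $\delta\in(0,\frac1{10})$ there exists $\eta>0$ such that the following holds for all sufficiently large $x$. Let $Q\leq x^\eta$ be a power of $2$. Then, for every $y\in[x,2x]$ outside a set of measure at most $x^{19/20}$, the interval $(y,y+x^{1/2+\delta}]$ contains a prime from each odd residue class modulo $Q$.
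\end{lemma}

\section{Uneven layers}

In~\cite{BrinkleyFJM26}, a stack of frames is called stratified when the entrywise squared moduli of their Gram matrices have a constant sum off the diagonal. For sign matrices we ask this of the Gram matrices themselves.

\begin{definition}
A finite sequence of sign matrices $\bPhi_j$ with a common row index set is \textit{stratified} if $\sum_j\bPhi_j^{}\bPhi_j^\T=n\bI$ for some $n$. We call each $\bPhi_j$ a \textit{layer}.
\end{definition}

Comparing diagonal entries shows that such layers have $n$ columns in total, and so their concatenation is a partial Hadamard matrix. We use one large layer and a few thin ones.

\begin{lemma}
\label{lem.completion}
Let $\by_0,\dotsc,\by_k$ be sign vectors in $\bbR^g$ and let $w_0,\dotsc,w_k$ be Hadamard orders. If there is a sign matrix $\bM$ with rows indexed by $[\nu]\times[g]$ such that
\begin{equation*}
\bM\bM^\T=\bI_\nu\otimes\Bigl(n\bI_g-\sum_{j=0}^kw_j\by_j^{}\by_j^\T\Bigr),
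\end{equation*}
then $R(n)\geq g\min\{\nu,w_0,\dotsc,w_k\}$.
\end{lemma}

\begin{proof}
Let $\mu$ be this minimum. Take as one layer the rows of $\bM$ indexed by $[\mu]\times[g]$. For each $j$, let $\bH_j$ consist of $\mu$ rows of a Hadamard matrix of order $w_j$, and take $\bH_j\otimes\by_j$ as a further layer. Its Gram matrix is $\bI_\mu\otimes w_j\by_j^{}\by_j^\T$, and so these layers are stratified.
\end{proof}

\begin{example}
\label{ex.124}
Let $\bP$ be the $\bbZ_7\times\bbZ_7$ matrix whose $(u,v)$th entry is $(\frac{u+v}7)$ when $u+v\neq0$, and is $-1$ otherwise. It is symmetric, commutes with $\bJ$ and satisfies $\bP^2=8\bI-\bJ$. Let $\bC$ be a skew conference matrix of order $16$. By~\eqref{eq.cross terms}, the sign matrix $\bM:=\bC\otimes\bP+\bI\otimes(\bJ-2\bI)$ satisfies
\begin{equation*}
\bM\bM^\T=\bI\otimes\bigl(15(8\bI-\bJ)+(4\bI+3\bJ)\bigr)=\bI_{16}\otimes(124\bI-12\bJ).
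\end{equation*}
Since $12$ is a Hadamard order, Lemma~\ref{lem.completion} yields an $84\times124$ partial Hadamard matrix. Neither of its two layers has orthogonal rows.
\end{example}

In Example~\ref{ex.124}, the block $\bJ-2\bI$ is what makes $n\equiv4\bmod8$. Such blocks are expensive. When they have size about $q$, each one in a row of blocks lowers $w_0$ by about $q$, and so costs about $q^2$ rows. Using them to reach every residue of $n$ modulo $q+1$ would lose about $\frac nq+q^3$ rows, which is at least of order $n^{3/4}$. We therefore adjust that residue with cheaper pieces, built from Golay pairs.

\subsection{Strata over group rings}

Let $\varGamma$ be an abelian group, written multiplicatively. Equip its group ring $\bbZ[\varGamma]$ with the involution $f\mapsto f^*$ that inverts each group element. For a matrix $\bU$ over $\bbZ[\varGamma]$, let $\bU^*$ be its transpose with this involution applied entrywise.

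\begin{definition}
Let $\varOmega\subseteq\varGamma$ be finite and let $\gamma\in\bbZ[\varGamma]$. An \textit{$(\varOmega,\gamma)$-stratum} of size $k$ is a matrix $\bU=\sum_{v\in\varOmega}v\,\bU_v$, where each $\bU_v$ is a $k\times k$ signed permutation matrix, such that $\bU^*=\bU$ and $\bU^2=\gamma\bI$. We call $\varOmega$ its \textit{support}, and say that it is \textit{flat} if $\gamma=\#(\varOmega)$.
\end{definition}

All sizes below are powers of $2$. The zero matrix of size $1$ is an $(\emptyset,0)$-stratum. Replacing $\bU$ with $\bU\otimes\bI$ enlarges a stratum without changing $\varOmega$ or $\gamma$, and we call this \textit{padding}. A \textit{progression} of length $\ell$ is a set $\{uv^j:0\leq j<\ell\}$ of $\ell$ distinct members of $\varGamma$.

\begin{lemma}
\label{lem.strata}
For $i\in\{1,2\}$, let $\bU_i$ be an $(\varOmega_i,\gamma_i)$-stratum of size $k_i$. Let $\sigma\in\varGamma$ have order $2$, let $\varGamma_0$ be a subgroup that does not contain $\sigma$, and let $f\in\bbZ[\varGamma_0]$ have support $S$ and coefficients in $\{0,\pm1\}$.
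\begin{enumerate}
\item If $\varOmega_1\cap\varOmega_2=\emptyset$, there is an $(\varOmega_1\cup\varOmega_2,\gamma_1+\gamma_2)$-stratum of size $2k_1k_2$, their \textit{sum}.
\item If $\varOmega_1$ and $\varOmega_2$ lie in subgroups with trivial intersection, there is an $(\varOmega_1\varOmega_2,\gamma_1\gamma_2)$-stratum of size $k_1k_2$, their \textit{product}.
\item If $f^*=f$, there is an $(S\gen{\sigma},2f^2)$-stratum of size $2$.
\item If $S\cap S^{-1}=\emptyset$, there is an $((S\cup S^{-1})\gen{\sigma},4ff^*)$-stratum of size $2$.
\item If $S\subseteq\varGamma_0$ is a progression of length at most $n$ and $S\cap S^{-1}=\emptyset$, there is a flat stratum with support $(S\cup S^{-1})\gen{\sigma}$ and size at most $2^{4\kappa(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)--(d), take
\begin{equation*}
\bU_1\otimes\bI\otimes\bE_1+\bI\otimes\bU_2\otimes\bE_2,\qquad
\bU_1\otimes\bU_2,\qquad
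f(\bE_1+\sigma\bE_2),\qquad
(f+f^*)\bE_1+\sigma(f-f^*)\bE_3,
\end{equation*}
respectively. Each is fixed by $*$ and has signed permutation coefficients on the stated support. Since $\bbZ[\varGamma]$ is commutative and the $\bE_i$ anticommute, the cross terms in their squares cancel. In particular, the last one squares to $((f+f^*)^2-(f-f^*)^2)\bI=4ff^*\bI$.

For (e), cut $S$ into at most $\kappa(n)$ progressions whose lengths admit Golay pairs. For one such piece $\{uv^j:0\leq j<G\}$ and a Golay pair $(a,b)$ of length $G$, let $f_\pm:=\frac12u(a(v)\pm b(v))$. These have coefficients in $\{0,\pm1\}$, their supports partition the piece, and $f_+^{}f_+^*+f_-^{}f_-^*=G$. Apply (d) to each of the resulting elements, of which there are at most $2\kappa(n)$, and take the sum. This has $\gamma=4\#(S)$, as required.
\end{proof}

We now assemble strata into real matrices. In the next result, $\alpha_{i,j}$ counts pieces that contribute $q+1$, and $\beta_{i,j}$ counts pieces that contribute $q$. The parameter $t_i$ moves weight between two complementary matrices.

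\begin{lemma}
\label{lem.windows}
Let $d:=d(n)$, let $q\leq n$ be a prime with $q\equiv1\bmod4$, let $\ell\in[n]$ and let $L\geq\ell$. For $i\in\{0,1\}$, let $\alpha_{i,0},\alpha_{i,1},\beta_{i,0},\beta_{i,1},t_i$ be nonnegative integers, all even except possibly $\alpha_{i,0}$, with
\begin{equation*}
\alpha_{i,0}+\alpha_{i,1}+\beta_{i,0}+\beta_{i,1}=\ell,\qquad t_i\leq\alpha_{i,0}.
\end{equation*}
Set $\lambda_{i,j}:=(q+1)\alpha_{i,j}+q\beta_{i,j}-(-1)^jt_i$. Then there are square $\{0,\pm1\}$-matrices $\bY_{i,j}$, for $i,j\in\{0,1\}$, that are indexed by $\bbZ_L\times[d]\times\bbZ_q$ and satisfy the following:
\begin{enumerate}
\item The supports of $\bY_{i,0}$ and $\bY_{i,1}$ partition the set of positions at which the $\bbZ_L$-coordinate of the row minus that of the column is one of $1,\dotsc,\ell$.
\item $\bY_{i,j}$ commutes with $\bI\otimes\bJ_q$, and $\bY_{i,j}^{}\bY_{i,j}^\T=\bY_{i,j}^\T\bY_{i,j}^{}=d\,\bI\otimes(\lambda_{i,j}\bI_q-\alpha_{i,j}\bJ_q)$.
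\item $\bY_{0,j}^{}\bY_{1,j}^\T$ and $\bY_{0,j}^\T\bY_{1,j}^{}$ are symmetric.
\end{enumerate}
Moreover, $d\ell$ is a Hadamard order for every $\ell\in[n]$.
\end{lemma}

\begin{proof}
Write $\kappa:=\kappa(n)$ and $\varGamma:=\gen{x}\times\gen{\sigma}\times\gen{z}\times\gen{\tau}$, where $x$ has infinite order, $z$ has order $q$, and $\sigma$ and $\tau$ have order $2$. Let $\omega:=\sum_{k\in\bbZ_q}z^k$ and $\xi:=\sum_{k\in\bbZ_q}(\frac kq)z^k$. Since $q\equiv1\bmod4$, we have $\xi^*=\xi$, and~\eqref{eq.Gauss} gives $\xi^2=q-\omega$. Lemma~\ref{lem.strata} provides three strata in $\gen{z,\tau}$, each of size at most $2^{4\kappa+2}$:
\begin{itemize}
\item a \textit{Paley} stratum with support $(\gen{z}\setminus\{1\})\gen{\tau}$ and $\gamma=2(q-\omega)$, by (c) with $f=\xi$;
\item a \textit{point} stratum with support $\gen{\tau}$ and $\gamma=2$, by (c) with $f=1$;
\item a \textit{full} stratum with support $\gen{z,\tau}$ and $\gamma=2q$, namely the sum of the point stratum and the one given by (e) with $S=\{z,\dotsc,z^{(q-1)/2}\}$.
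\end{itemize}

Now let $\mathcal{W}:=\{x^k:|k|\leq\ell-1,\ k\equiv\ell-1\bmod2\}$, which has $\ell$ members. Fix $i$. Working outward from the center, partition $\mathcal{W}$ into five inverse-closed \textit{shells} of cardinalities $\alpha_{i,0}-t_i$, $t_i$, $\alpha_{i,1}$, $\beta_{i,0}$ and $\beta_{i,1}$. This is possible since only the first of these can be odd. Each shell $\mathcal{S}$ has the form $S\cup S^{-1}$ for a progression $S$ with $S\cap S^{-1}=\emptyset$, together with $1$ if $\#(\mathcal{S})$ is odd. Hence there is a flat stratum with support $\mathcal{S}\gen{\sigma}$, $\gamma=2\#(\mathcal{S})$ and size at most $2^{4\kappa+2}$. Let $\bU_{i,j}$ be the sum of the products of these shell strata with the strata listed in its row below:
\begin{equation*}
\begin{array}{c|ccccc}
\text{shell}&\alpha_{i,0}-t_i&t_i&\alpha_{i,1}&\beta_{i,0}&\beta_{i,1}\\\hline
\bU_{i,0}&\text{Paley, point}&\text{Paley}&&\text{full}&\\
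\bU_{i,1}&&\text{point}&\text{Paley, point}&&\text{full}
\end{array}
\end{equation*}
The supports of $\bU_{i,0}$ and $\bU_{i,1}$ partition $\mathcal{W}\gen{\sigma,z,\tau}$, and $\bU_{i,j}^2=4(\lambda_{i,j}-\alpha_{i,j}\omega)\bI$. Being a sum of four products, $\bU_{i,j}$ has size at most $2^{32\kappa+19}$, and we pad it to exactly that size. Replace $\bU_{0,j}$ with $\bU_{0,j}\otimes\bI$ and $\bU_{1,j}$ with $\bI\otimes\bU_{1,j}$, both of size $2^{64\kappa+38}=\frac d4$. They now commute, and so $\bU_{0,j}\bU_{1,j}$ is fixed by $*$.

The matrix $x^{\ell+1}\bU_{i,j}$ involves only the powers $x^2,x^4,\dotsc,x^{2\ell}$ of $x$. Substitute the cyclic shift on $\bbZ_L$ for $x^2$, and the regular representation for $\gen{\sigma,z,\tau}$. This is a ring homomorphism that takes $*$ to transposition and $\omega$ to $\bJ_q$. It yields a real matrix $\widehat{\bU}_{i,j}$ whose $\frac d4\times\frac d4$ blocks are signed permutation matrices at the positions given by the support, and are zero elsewhere. Identify $\gen{\sigma,\tau}\times[\frac d4]$ with $[d]$, let $\bH$ be a Hadamard matrix of order $\frac d4$, and set $\bY_{i,j}:=\widehat{\bU}_{i,j}(\bI\otimes\bH)$. This turns each nonzero block into a sign matrix, which gives (a). Since $x$ is central, both $\widehat{\bU}_{i,j}^{}\widehat{\bU}_{i',j}^\T$ and $\widehat{\bU}_{i,j}^\T\widehat{\bU}_{i',j}^{}$ are the image of $\bU_{i,j}\bU_{i',j}$. Taking $i'=i$ gives the Gram matrices in (b), and taking $i'\neq i$ gives (c). Finally, $\bY_{i,j}$ is circulant in its $\bbZ_q$-coordinate, and so commutes with $\bI\otimes\bJ_q$.

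For the last claim, treat all of $\mathcal{W}$ as one shell and pad its flat stratum to size $\frac d2$. Make the same substitution with $L=\ell$, omitting $z$ and $\tau$, and multiply by a Hadamard matrix of order $\frac d2$. The result is a sign matrix of order $d\ell$ whose Gram matrix is $\frac d2(2\ell)\bI$.
\end{proof}

The last claim is a form of Craigen's theorem~\cite{Craigen95}. Sharper forms have been announced (see the discussion in~\cite{Skew26}), but we do not need them.

\subsection{Skew layers}

Every Gram matrix in Lemma~\ref{lem.windows} is divisible by $d$. To reach other values of $n$, we insert the blocks $\bJ-2\bI$ on a diagonal. As in Example~\ref{ex.124}, this requires the remaining blocks to form a skew-symmetric matrix.

Fix a positive integer $n$, let $d:=d(n)$, let $q\leq n$ be a prime with $q\equiv1\bmod4$, and let $g:=4q$. Let $\bh_0=\bone,\bh_1,\bh_2,\bh_3$ be the columns of a Hadamard matrix of order $4$. For $0\leq j\leq3$, define
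\begin{equation*}
\bP_j:=\bh_j^{}\bh_j^\T,\qquad
\by_j:=\bh_j\otimes\bone_q\in\bbR^g,\qquad
\bQ_j:=\by_j^{}\by_j^\T=\bP_j\otimes\bJ_q.
\end{equation*}
Thus $\bP_j^2=4\bP_j$, $\bP_j\bP_k=\bzero$ when $j\neq k$, $\sum_j\bP_j=4\bI$ and $\bQ_0=\bJ_g$.

\begin{definition}
\label{def.admissible}
Positive integers $(m,b_0,b_1,c_0,c_1)$ are \textit{admissible} if $md\leq n$, each of $m$, $b_0$ and $b_1$ is divisible by $4$, both $c_0$ and $c_1$ are even, and the numbers $e_i:=\frac12((q+1)m-b_i)$ satisfy
\begin{equation*}
b_i\geq q,\qquad 2q\leq c_i\leq m-b_i,\qquad 0\leq e_i-(q+1)c_i\leq qb_i,\qquad i\in\{0,1\}.
\end{equation*}
In this case, we let $c_i':=m-b_i-c_i$ and $c_i'':=d(m-b_i)+q$.
\end{definition}

\begin{theorem}
\label{thm.skew}
For any admissible parameters, there are matrices $\bN_0$ and $\bN_1$ such that:
\begin{enumerate}
\item Each $\bN_i$ is skew-symmetric and is a $4md^2\times4md^2$ array of $g\times g$ blocks. Its diagonal blocks are zero and its other blocks are sign matrices.
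\item $\bN_0$, $\bN_1$ and $\bI\otimes\bJ_g$ commute pairwise.
\item $\bN_i^{}\bN_i^\T=\bI\otimes\bigl(32d^2e_i\bI_g-(8d^2c_i-(2d-1)g)\bQ_0-8d^2c_i'\bQ_1-4dc_i''(\bQ_2+\bQ_3)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem.windows} twice. First take $\ell=md-1$ and $L=2md$, with
\begin{equation*}
\alpha_{i,0}=c_i'',\qquad\beta_{i,0}=db_i-q-1,\qquad\alpha_{i,1}=\beta_{i,1}=t_i=0.
\end{equation*}
Here $\beta_{i,0}$ is even and nonnegative, $\alpha_{i,0}+\beta_{i,0}=\ell$, and $\lambda_{i,0}=q\ell+c_i''=2de_i$. The lemma gives $\bY_{i,1}=\bzero$, and we denote $\bY_{i,0}$ by $\bV_i$. Define
\begin{equation*}
\bW_i:=\bV_i^{}\otimes\bh_2^{}\bh_3^\T-\bV_i^\T\otimes\bh_3^{}\bh_2^\T.
\end{equation*}
This is a skew-symmetric array of $g\times g$ blocks indexed by $\bbZ_{2md}\times[d]$. A block is zero if its two $\bbZ_{2md}$-coordinates differ by $0$ or $md$, and is a sign matrix otherwise. Since $\bh_2^\T\bh_3^{}=0$,
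\begin{equation}
\label{eq.W}
\bW_i^{}\bW_{i'}^\T=4\bV_i^{}\bV_{i'}^\T\otimes\bP_2+4\bV_i^\T\bV_{i'}^{}\otimes\bP_3.
\end{equation}

Second, take $\ell=L=m$, $\alpha_{i,0}=c_i$ and $\alpha_{i,1}=c_i'$. Let $\beta_{i,0}$ be the least even integer with $q\beta_{i,0}\geq e_i-(q+1)c_i$, and let
\begin{equation*}
\beta_{i,1}:=b_i-\beta_{i,0},\qquad t_i:=(q+1)c_i+q\beta_{i,0}-e_i.
\end{equation*}
Admissibility gives $0\leq\beta_{i,0}\leq b_i$ and $0\leq t_i<2q\leq c_i$. All of these numbers are even, because $e_i$ is. We have $\lambda_{i,0}=e_i$ and $\lambda_{i,0}+\lambda_{i,1}=(q+1)m-b_i=2e_i$, and so $\lambda_{i,1}=e_i$ as well. With $\bY_{i,j}$ now denoting the matrices from this second application, define
\begin{equation*}
\bZ_i:=\bY_{i,0}\otimes\bP_0+\bY_{i,1}\otimes\bP_1.
\end{equation*}
This is a sign matrix whose $g\times g$ blocks are indexed by $\bbZ_m\times[d]$, and it commutes with $\bI\otimes\bJ_g$.

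The sets $\{u,u+md\}\times[d]$ partition $\bbZ_{2md}\times[d]$ into $md$ classes of cardinality $2d$. We may therefore identify $\bbZ_{2md}\times[d]$ with $(\bbZ_m\times[d])\times[2d]$ in such a way that each class is a point times $[2d]$. Let $\bC$ and $\bK$ be the matrices of order $2d$ from Lemma~\ref{lem.folklore}(a), and set
\begin{equation*}
\bF:=\bI\otimes\bC\otimes\bJ_g,\qquad
\bX_0:=\bZ_0\otimes\bK,\qquad
\bX_1:=\bZ_1\otimes(\bI+\bC).
\end{equation*}
Then $\bF$ fills exactly the off-diagonal zero blocks of $\bW_i$, and $\bX_0$ and $\bX_1$ are sign matrices. We define $\bN_i:=\widetilde{\bW}_i+\widetilde{\bF}_i+\widetilde{\bX}_i$, where
\begin{equation*}
\widetilde{\bW}_i:=\begin{bmatrix}\bW_i&\bzero\\\bzero&\bW_i\end{bmatrix},\qquad
\widetilde{\bF}_i:=\begin{bmatrix}\bF&\bzero\\\bzero&(-1)^i\bF\end{bmatrix},\qquad
\widetilde{\bX}_i:=\begin{bmatrix}\bzero&\bX_i\\-\bX_i^\T&\bzero\end{bmatrix}.
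\end{equation*}
These three summands are skew-symmetric, and (a) holds. Each of them commutes with $\bI\otimes\bJ_g$. For the rest of (b) and for (c), we determine how they multiply.

The matrices $\widetilde{\bW}_i$ involve only $\bh_2$ and $\bh_3$, whereas $\widetilde{\bF}_{i'}$ and $\widetilde{\bX}_{i'}$ involve only $\bh_0$ and $\bh_1$. Thus the product of the former with either of the latter is zero, in both orders. Next, $\bF$ anticommutes with $\bX_0$ and $\bX_0^\T$, since $\bC\bK=-\bK\bC$, and it commutes with $\bX_1$ and $\bX_1^\T$. Multiplying the $2\times2$ arrays then shows that $\widetilde{\bF}_i$ anticommutes with $\widetilde{\bX}_i$ and commutes with $\widetilde{\bX}_{1-i}$. Clearly $\widetilde{\bF}_0$ commutes with $\widetilde{\bF}_1$. Lastly, two skew-symmetric matrices commute exactly when their product is symmetric. By~\eqref{eq.W} and Lemma~\ref{lem.windows}(c), $\widetilde{\bW}_0$ commutes with $\widetilde{\bW}_1$. Similarly,
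\begin{equation*}
\bX_0^{}\bX_1^\T=\Bigl(4\sum_{j=0}^1\bY_{0,j}^{}\bY_{1,j}^\T\otimes\bP_j\Bigr)\otimes\bK(\bI-\bC),\qquad
\bX_0^\T\bX_1^{}=\Bigl(4\sum_{j=0}^1\bY_{0,j}^\T\bY_{1,j}^{}\otimes\bP_j\Bigr)\otimes\bK(\bI+\bC)
\end{equation*}
are symmetric, and so $\widetilde{\bX}_0$ commutes with $\widetilde{\bX}_1$. Altogether, each summand of $\bN_0$ commutes with each summand of $\bN_1$, which gives (b).

The three summands of a single $\bN_i$ anticommute pairwise, and so $\bN_i^{}\bN_i^\T=-\bN_i^2$ is the sum of their Gram matrices. By~\eqref{eq.W} and Lemma~\ref{lem.windows}(b), these are $\bI$ tensored with
\begin{equation*}
4d(\bP_2+\bP_3)\otimes(2de_i\bI_q-c_i''\bJ_q),\qquad
(2d-1)g\,\bQ_0,\qquad
8d^2\bigl(e_i(\bP_0+\bP_1)\otimes\bI_q-c_i\bQ_0-c_i'\bQ_1\bigr),
\end{equation*}
respectively. Adding them and using $\sum_j\bP_j=4\bI$ gives (c).
\end{proof}

We now plug $\bN_0$, $\bN_1$, $\bJ$ and $\bJ-2\bI$ into a pair of amicable designs. Having two skew matrices with coprime relative weights $1$ and $r$ is what lets us choose the prime $r$ freely.

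\begin{theorem}
\label{thm.layer}
Let $(m,b_0,b_1,c_0,c_1)$ be admissible, let $r\equiv3\bmod4$ be prime, let $s\in\{r,3r\}$, and set
\begin{align*}
\nu&:=16d^2(r+1)m,&
w_0&:=32d^2(c_0+rc_1)-32dq(r+1)+4s,\\
w_1&:=32d^2(c_0'+rc_1'),&
w_2&:=w_3:=16d(c_0''+rc_1'').
\end{align*}
Then there is a sign matrix $\bM$ of order $\nu g$ such that
\begin{equation*}
\bM\bM^\T=\bI_\nu\otimes\Bigl(\bigl(128d^2(e_0+re_1)+4s\bigr)\bI_g-\sum_{j=0}^3w_j\by_j^{}\by_j^\T\Bigr).
\end{equation*}
\end{theorem}

\begin{proof}
Let $\bC_4$ and $\bK_4$ be the matrices of order $4$ from Lemma~\ref{lem.folklore}(a), and let $\bC$ and $\bS$ be those of order $r+1$ from Lemma~\ref{lem.folklore}(b). Define
\begin{equation*}
\bA_0:=\bK_4\otimes\bI,\quad
\bA_1:=\bI\otimes\bC,\quad
\bA_2:=\bC_4\otimes\bC,\qquad
\bB_0:=\bK_4\otimes\bS,\quad
\bB_1:=\bK_4\otimes\bC\bS.
\end{equation*}
Their Gram matrices are $4\bI$, $r\bI$, $3r\bI$, $4\bI$ and $4r\bI$, respectively. The supports of the $\bA_k$ partition the set of all positions, and so do those of the $\bB_i$. Recall that $\bK_4$, $\bC_4\bK_4$, $\bS$ and $\bC\bS$ are symmetric, that $\bC_4$ and $\bC$ are skew-symmetric, and that $\bC^2=-r\bI$ and $\bS\bC\bS=-\bC$. It follows that distinct $\bA_k$ are anti-amicable, that $\bB_0$ and $\bB_1$ are anti-amicable, and that each $\bA_k$ is amicable with each $\bB_i$.

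Let $\bL_k:=\bJ_g-2\bI_g$ for the index $k\in\{1,2\}$ with $\bA_k^{}\bA_k^\T=s\bI$, and let $\bL_k:=\bJ_g$ for the other two indices. By Theorem~\ref{thm.skew}(a),
\begin{equation*}
\bM:=\sum_{k=0}^2\bA_k\otimes(\bI\otimes\bL_k)+\sum_{i=0}^1\bB_i\otimes\bN_i
\end{equation*}
is a sign matrix of order $4(r+1)\cdot4md^2g=\nu g$. By Theorem~\ref{thm.skew}(b), the symmetric matrices $\bI\otimes\bL_k$ and the skew-symmetric matrices $\bN_i$ all commute. Hence the $\bI\otimes\bL_k$ are pairwise amicable, $\bN_0$ and $\bN_1$ are amicable, and each $\bI\otimes\bL_k$ is anti-amicable with each $\bN_i$. Every cross term in $\bM\bM^\T$ therefore cancels by~\eqref{eq.cross terms}. Since $\bJ_g^2=g\bQ_0$ and $(\bJ_g-2\bI_g)^2=(g-4)\bQ_0+4\bI_g$, what remains is
\begin{equation*}
\bM\bM^\T=\bI\otimes\Bigl(\bI\otimes\bigl(4s\bI_g+(4(r+1)g-4s)\bQ_0\bigr)+4\bN_0^{}\bN_0^\T+4r\bN_1^{}\bN_1^\T\Bigr).
\end{equation*}
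Substituting Theorem~\ref{thm.skew}(c) and $g=4q$ gives the result.
\end{proof}

\section{Partial Hadamard matrices}

In Theorem~\ref{thm.layer}, the numbers $w_1$, $w_2$ and $w_3$ are multiples of $d$, and so are Hadamard orders by Lemma~\ref{lem.windows} provided they are at most $n$. The remaining number $w_0$ is an odd multiple of $4$, and we choose it to be one of Paley's orders.

\begin{theorem}
\label{thm.main}
For any $\varepsilon>0$, we have $R(n)\geq n-n^{2/3+\varepsilon}$ for every sufficiently large multiple $n$ of $4$.
\end{theorem}

\begin{proof}
Fix $\delta\in(0,\frac1{10})$. It suffices to show that $n-R(n)\leq n^{2/3+\delta+o(1)}$. Let $d:=d(n)$, which is $n^{o(1)}$ by Lemma~\ref{lem.folklore}(c). If $d$ divides $n$, then $R(n)=n$ by Lemma~\ref{lem.windows}. Otherwise $n=2^jn'$, where $n'\equiv4\bmod8$ and $2^j<d$. Tensoring with a Hadamard matrix of order $2^j$ gives $n-R(n)\leq2^j(n'-R(n'))$. We may thus assume that $n\equiv4\bmod8$. Let $B:=n^{1/3+\delta}$, and let $n$ be large.

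We first choose $r$ and $s$. If $\frac n4\equiv3\bmod4$, take a prime $r\equiv\frac n4\bmod64d^2$ and let $s:=r$. If $\frac n4\equiv1\bmod4$, take a prime $r$ with $3r\equiv\frac n4\bmod64d^2$ and let $s:=3r$. In both cases $r\equiv3\bmod4$, and by Linnik's theorem we can take $r=n^{o(1)}$. The number
\begin{equation*}
k:=\frac{n-4s}{64d^2}
\end{equation*}
is then an integer multiple of $4$.

Next we choose $q$. There are $\gg n^{1/3}/\log n$ primes $q\equiv1\bmod4$ in $[n^{1/3},\frac32n^{1/3}]$. For each, let $y_q:=\frac{n}{8(q+1)}$ and consider the interval of length $\frac1{10}n^{1/3}$ whose left endpoint is $y_q-6d^2B$. Distinct $y_q$ differ by more than $\frac1{10}n^{1/3}$, and so these intervals are disjoint. They lie in $[x,2x]$, where $x:=\frac1{14}n^{2/3}$, and their total length is $\gg x/\log x$. By Lemma~\ref{lem.primes} with $Q=32d^2$, one of them contains a point $y$ that is not exceptional. Fix the corresponding $q$. Since $\frac1{10}n^{1/3}+x^{1/2+\delta}\leq2d^2B$, there is a prime $p$ such that
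\begin{equation}
\label{eq.p}
y_q-6d^2B\leq p\leq y_q-4d^2B,\qquad p\equiv2s-1-16dq(r+1)\bmod32d^2.
\end{equation}
As $s$ is odd, we have $p\equiv1\bmod4$, and so $2(p+1)$ is a Hadamard order.

We now choose the remaining parameters. Let $m$ be the least multiple of $4$ for which
\begin{equation*}
b_0:=(q+1)(r+1)m-k-4qr\geq B,
\end{equation*}
and let $b_1:=4q$ and $c_1:=\frac m2-2q$. Then $4$ divides $b_0$. Since $qr=o(B)$, we have $b_0=(1+o(1))B$ and $m=n^{2/3-o(1)}$. With $e_i$ as in Definition~\ref{def.admissible} and $\nu$ as in Theorem~\ref{thm.layer},
\begin{gather}
\label{eq.n}
128d^2(e_0+re_1)+4s=64d^2\bigl((q+1)(r+1)m-b_0-rb_1\bigr)+4s=64d^2k+4s=n,\\
\label{eq.nu}
\nu=\frac{16d^2(k+b_0+4qr)}{q+1}=\frac{n}{4(q+1)}+o(d^2B)=2y_q+o(d^2B).
\end{gather}
Finally, let
\begin{equation*}
c_0:=\frac{2(p+1)-4s+32dq(r+1)}{32d^2}-rc_1,
\end{equation*}
so that $w_0=2(p+1)$. The congruence in~\eqref{eq.p} makes the fraction an even integer, and $c_1$ is even, so $c_0$ is even. By~\eqref{eq.p} and~\eqref{eq.nu},
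\begin{equation*}
c_0=\frac m2+\frac{2(p+1)-\nu}{32d^2}+O(qr)=\frac m2-\theta B,\qquad\text{where }\ \tfrac14-o(1)\leq\theta\leq\tfrac38+o(1).
\end{equation*}

These parameters are admissible. Indeed, $e_0-(q+1)c_0=(q+1)\theta B-\frac12b_0$ lies in $[0,qb_0]$, and $e_1-(q+1)c_1=2q^2$ lies in $[0,qb_1]$. The other conditions hold because $md\leq n$, $q=o(B)$ and $B=o(m)$. By Theorem~\ref{thm.layer} and~\eqref{eq.n}, there is a sign matrix $\bM$ with
\begin{equation*}
\bM\bM^\T=\bI_\nu\otimes\Bigl(n\bI_g-\sum_{j=0}^3w_j\by_j^{}\by_j^\T\Bigr).
\end{equation*}
The formulas in that theorem, together with $qr=o(B)$, give $w_j=\nu+O(d^2B)$ for each $j$. In particular $0<w_j\leq n$, and so every $w_j$ is a Hadamard order. Lemma~\ref{lem.completion} and~\eqref{eq.nu} then give
\begin{equation}
\label{eq.loss}
R(n)\geq4q\bigl(\nu-O(d^2B)\bigr)=n-\frac{n}{q+1}-O(qd^2B)\geq n-n^{2/3+\delta+o(1)},
\end{equation}
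as required.
\end{proof}

When $4$ divides $n$, the Plotkin bound~\cite{Plotkin60} says that a binary code of length $n$ and minimum distance $\frac n2$ has at most $2n$ words. The Rao bound~\cite{HedayatSS99} says that a two-level orthogonal array of strength two with $n$ runs has at most $n-1$ factors.

\begin{corollary}
For any $\varepsilon>0$ and every sufficiently large multiple $n$ of $4$, there are such a code with at least $2n-n^{2/3+\varepsilon}$ words and such an array with at least $n-n^{2/3+\varepsilon}$ factors.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.main} with $\frac\varepsilon2$ in place of $\varepsilon$. The rows of the resulting matrix and their negatives form the code. For the array, negate columns so that the first row is all ones, and delete that row. Any two remaining rows are orthogonal to each other and to $\bone$, and so display each of the four sign patterns exactly $\frac n4$ times.
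\end{proof}

\begin{remark}
The two losses in~\eqref{eq.loss} have different sources. The first, of order $\frac nq$, arises because $\bM$ is square, so that the thin layers add columns but no rows. The second, of order at least $q^2$, arises because even one block $\bJ_g$ in each row of blocks lowers $w_0$ by $g$. They balance at $q\approx n^{1/3}$, and so a different choice of parameters in Theorem~\ref{thm.layer} will not improve the exponent.
\end{remark}

This leaves the following question, which lies between Theorem~\ref{thm.main} and the Hadamard conjecture.

\begin{problem}
Is there a constant $\vartheta<\frac23$ such that $n-R(n)=O(n^\vartheta)$ for all multiples $n$ of $4$? Can $\vartheta$ be taken arbitrarily small?
\end{problem}

\appendix
\section{Supplementary proofs}

\begin{proof}[Proof of Lemma~\ref{lem.folklore}]
(a) For $k=1$, take $\bC=0$ and $\bK=1$. Given $\bC$ and $\bK$ of order $k$, the matrices $\bI\otimes\bC+\bE_3\otimes\bK$ and $(\bE_1+\bE_2)\otimes\bK$ have the required properties in order $2k$. Indeed, the two summands of the former anticommute with each other and with the latter.

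(b) Index by $\{\infty\}\cup\bbZ_r$. For $u,v\in\bbZ_r$, let $\bC(u,v):=(\frac{u-v}r)$, $\bC(\infty,v):=1$ and $\bC(u,\infty):=-1$, and let $\bC(\infty,\infty):=0$. By~\eqref{eq.Gauss} and $(\frac{-1}r)=-1$, this is a skew conference matrix. Let $\bS$ negate the coordinate $\infty$ and interchange the coordinates $u$ and $-u$ for each $u\in\bbZ_r$. Then $\bS\bC\bS=-\bC$.

(c) Fix $\rho\in(0,1)$. Since $\log_210$ is irrational, its nonnegative multiples are dense modulo $1$. Hence there exists $\ell_0$ such that, for each $\ell\geq\ell_0$, some number $2^i10^j$ lies in $[(1-\rho)\ell,\ell]$. Subtract such numbers repeatedly, and finish with ones. This gives $\kappa(n)\leq\log n/\log(1/\rho)+\ell_0+1$, and $\rho$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.primes}]
Let $h:=x^{1/2+\delta}$ and $T:=x^{1/2-\delta/2}$, and assume that $\eta\leq\delta^2/6$. Sums over $\chi$ run over the Dirichlet characters modulo $Q$. Sums over $\rho=\beta+\mathrm{i}\gamma$ run over the nontrivial zeros of $L(\cdot,\chi)$ with $|\gamma|\leq T$. Let $Z(\sigma)$ be the total number of such zeros, over all $\chi$, with $\beta\geq\sigma$. We use three published results.
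\begin{itemize}
\item The Huxley--Jutila density estimate gives $Z(\sigma)\ll(QT)^{\frac52(1-\sigma)}$ for $0\leq\sigma\leq1$; see~\cite[Theorem~2.1]{ThornerZ24}.
\item Jutila's log-free estimate~\cite[Theorem~1]{Jutila77} gives $Z(\sigma)\ll_\delta(QT)^{(2+\delta)(1-\sigma)}$ for $\frac45\leq\sigma\leq1$.
\item The Vinogradov--Korobov region gives $\beta\leq1-\Delta$, where $\Delta:=c/(\log Q+(\log T)^{2/3}(\log\log T)^{1/3})$ and $c>0$ is absolute, except possibly for one real zero belonging to a real character; see~\cite[Section~2]{ThornerZ24}.
\end{itemize}
Every real character modulo a power of $2$ is induced by one of conductor dividing $8$. These finitely many $L$-functions have no zeros near $1$, and so there is no exceptional zero when $x$ is large.

For $y\in[x,2x]$ and odd $a$, the explicit formula~\cite[Chapter~19]{Davenport00} gives
\begin{equation}
\label{eq.explicit}
\varphi(Q)\sum_{\substack{y<k\leq y+h\\k\equiv a\bmod Q}}\Lambda(k)
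=h-\sum_\chi\overline{\chi(a)}\int_y^{y+h}\sum_\rho t^{\rho-1}\,\mathrm{d}t+O\Bigl(\frac{Qx\log^2x}{T}\Bigr),
\end{equation}
where the error term is $o(h)$. We have $(QT)^{2+\delta}\leq x^{1-\delta/2}$. By partial summation, the zeros with $\beta\geq\frac45$ therefore contribute at most
\begin{equation*}
h\sum_\chi\sum_{\beta\geq4/5}x^{\beta-1}
=h\Bigl(x^{-1/5}Z(\tfrac45)+\log x\int_{4/5}^{1-\Delta}x^{\sigma-1}Z(\sigma)\,\mathrm{d}\sigma\Bigr)
\ll_\delta h\bigl(x^{-\delta/10}+x^{-\delta\Delta/2}\bigr).
\end{equation*}
Since $\Delta\log x\geq\frac{c}{2\eta}$ for large $x$, we can choose $\eta$ so small that this contribution is at most $\frac h4$.

For the other zeros, let $S_\chi(t):=\sum_{\beta<4/5}t^{\rho-1}$. Each $L(\cdot,\chi)$ has $O(\log x)$ zeros per unit of height up to $T$, and so
\begin{equation*}
\int_x^{3x}|S_\chi(t)|^2\,\mathrm{d}t
\ll\sum_{\beta,\beta'<4/5}\frac{x^{\beta+\beta'-1}}{1+|\gamma-\gamma'|}
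\ll x\log^2x\sum_{\beta<4/5}x^{2\beta-2}.
\end{equation*}
As $QT\leq x^{1/2}$, we have $x^{2\sigma-2}Z(\sigma)\ll x^{-\frac34(1-\sigma)}\leq x^{-3/20}$ for $\sigma\leq\frac45$. Summing over $\chi$ thus gives $\sum_\chi\int_x^{3x}|S_\chi|^2\ll x^{17/20}\log^3x$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\int_x^{2x}\Bigl(\int_y^{y+h}\sum_\chi|S_\chi(t)|\,\mathrm{d}t\Bigr)\mathrm{d}y
\leq h\int_x^{3x}\sum_\chi|S_\chi(t)|\,\mathrm{d}t
\ll hQ^{1/2}x^{37/40}\log^{3/2}x.
\end{equation*}
By Markov's inequality, the inner integral is at most $\frac h4$ for all $y$ outside a set of measure at most $x^{19/20}$, and this set does not depend on $a$. For every other $y$, the left-hand side of~\eqref{eq.explicit} is at least $\frac h3$. Proper prime powers contribute only $O(Qx^{1/2}\log^2x)=o(h)$ to it, and so the sum contains a prime.
\end{proof}

\end{document}
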